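# Smooth Fictitious Play in Forward-Forward Mean Field Games with Potential or Monotone Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward-forward system of Achdou and Capuzzo-Dolcetta (2010) runs both equations of a mean field game forward in time in order to reach the stationary equilibrium. Its convergence was proved for spatially homogeneous models in one dimension and left open in general. We show that it fails. There are one-dimensional games with a convex Hamiltonian and an increasing local coupling in which the population has no limit for generic initial data. We then repair the system with the idea behind smooth fictitious play in stochastic games (Baudin and Laraki, 2022): continuation costs and beliefs are separate variables, each with its own update rate. The new system still runs forward in time and solves no backward or stationary problem. If beliefs are updated slowly enough, it converges from all initial data and in every dimension: to the set of equilibria in potential games, and to the unique equilibrium in monotone games. In the monotone case a constant update rate gives exact and exponentially fast convergence. The proofs combine a duality gap with tracking estimates for the fast variables.

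## 1 Introduction

In fictitious play (Brown, 1951; Robinson, 1951), players respond optimally to the average of what they have seen. The procedure and its smooth variant find equilibria, or regularized equilibria, of zero-sum and potential games (Monderer and Shapley, 1996; Hofbauer and Sandholm, 2002). Cardaliaguet and Hadikhanloo (2017) carried it over to the mean field games (MFG) of Lasry and Lions (2007). Their agents replay the whole game many times and solve a backward Hamilton–Jacobi equation before each round.

Can a population reach a stationary equilibrium during a single play, with all its variables updated forward in time?

The classical candidate is the *forward-forward system*, in which the time direction of the Hamilton–Jacobi equation is reversed. Achdou and Capuzzo-Dolcetta (2010) used it to compute stationary equilibria and observed convergence numerically. Gomes, Nurbekyan and Sedjro (2016) proved convergence for one-dimensional models without spatial heterogeneity. To our knowledge, the general monotone case has remained open.

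The obstacle is that the Lasry–Lions monotonicity argument needs the two equations to run in opposite directions. Otherwise the transport and diffusion terms do not cancel. We show that this obstacle is real: the equilibrium can be unstable, and then generic solutions oscillate forever.

Learning in finite stochastic games faces a similar difficulty, since continuation payoffs must be learned while play changes. Building on Leslie, Perkins and Xu (2020), Baudin and Laraki (2022) keep two sets of variables: beliefs about behavior, and continuation payoffs. Players use a regularized best response in the one-shot auxiliary game that these variables define. In zero-sum games, a duality gap then decreases up to an error proportional to the slower update rate.

From this point of view, the forward-forward system has continuation costs and regularized responses, but no beliefs. We add them. Monotone games then play the part of zero-sum games, and potential games that of identical-interest games. The error in the gap inequality turns out to be quadratic, so convergence is exact even at a constant rate.

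**Contributions**

- We answer the forward-forward convergence question in the negative, for local couplings and also for the quadratic Hamiltonian with a nonlocal coupling.
- We prove that smooth fictitious play, run forward in time, converges globally in potential and in monotone games, in every dimension.
- For the quadratic Hamiltonian, we extend the positive result to all nondecreasing local couplings that are bounded below, with no growth restriction.

**Outline.** Section 2 fixes the model. Section 3 presents the two systems and the theorems. Section 4 describes the underlying best-response dynamics and sketches the proofs. Section 5 discusses related work. Complete proofs are in Appendices A and B.

## 2 Preliminaries

The state space is $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with Lebesgue measure normalized to have mass one. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2$, and $[v]=\|v-\int v\|$. A *density* is a positive continuous function with integral one.

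**Mean field games.** An agent controls $dX_t=q_t\,dt+\sqrt{2\nu}\,dB_t$, where $\nu>0$. When the population has density $m$, she pays $L(x,q)+F(m)(x)$ per unit of time, and she minimizes her long-run average cost. The Hamiltonian is $H(x,p)=\sup_q\{-q\cdot p-L(x,q)\}$. The coupling is

$$F(m)(x)=g(x,m(x))+\int K(x,y)\,m(y)\,dy,$$

with $g$ smooth on $\mathbb T^d\times(0,\infty)$ and $K$ smooth. It is *local* if $K=0$.

**Main Restrictions.** The game is *monotone* if $\langle F(m)-F(m'),m-m'\rangle\ge0$ for all densities $m,m'$. It is *potential* if $K$ is symmetric. In that case $F$ is the derivative of

$$\mathcal F(m)=\int\!\!\int_1^{m(x)}g(x,s)\,ds\,dx+\frac12\iint K(x,y)\,m(x)m(y)\,dx\,dy .$$

**Regularizer.** Strict convexity of the control cost makes responses unique, and the noise makes agents visit every state. Except in Theorem 3.4, we assume:

> **(H1)** $H$ is smooth and $H_{pp}$ is positive definite. Moreover, either (a) $H_p$ is bounded, or (b) $H=|p|^2/2$ and $g$ is bounded.

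Case (a) corresponds to bounded controls. In case (b), a potential $V(x)$ can be included in $g$.

**Definition 2.1.** A *stationary equilibrium* is a classical solution $(\bar\lambda,\bar u,\bar m)$, with $\int\bar u=0$ and $\bar m$ a density, of

$$\bar\lambda-\nu\Delta\bar u+H(x,D\bar u)=F(\bar m),\qquad \nu\Delta\bar m+\operatorname{div}\big(\bar m\,H_p(x,D\bar u)\big)=0 .$$

## 3 Smooth Fictitious Play in Mean Field Games (Forward Systems)

**Auxiliary problem.** Given a continuation cost $u$, an agent at $x$ faces the one-shot problem $\min_q\{L(x,q)+q\cdot Du(x)\}$. It is the analogue of Shapley's auxiliary game, and its solution is $-H_p(x,Du)$.

**The forward-forward system.** Suppose that agents use this response and update $u$ with the current cost. This gives

$$\begin{cases}u_t-\nu\Delta u+H(x,Du)=F(m),\\ m_t-\nu\Delta m-\operatorname{div}\big(mH_p(x,Du)\big)=0.\end{cases}\tag{FF}$$

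**Smooth fictitious play.** Now let agents evaluate costs at a belief $\mu$ that averages the past densities:

$$\begin{cases}u_t-\nu\Delta u+H(x,Du)=F(\mu),\\ m_t-\nu\Delta m-\operatorname{div}\big(mH_p(x,Du)\big)=0,\\ \mu_t=\beta(t)\,(m-\mu).\end{cases}\tag{SFP}$$

Initial data are smooth, and $m_0,\mu_0$ are densities. The update rate satisfies:

> **(H2)** $\beta:[0,\infty)\to[0,1]$ is continuous and $\int_0^\infty\beta=\infty$.

The choice $\beta(t)=1/(1+t)$ gives the time average of classical fictitious play. A constant $\beta$ gives exponential forgetting. Under (H1) and (H2), solutions are global and unique (Lemma A.2).

**Theorem 3.1 (Failure of the forward-forward system).** *Let $d=1$ and $\nu>0$. There is a monotone game satisfying (H1) of each of the following forms:*

1. *the Hamiltonian is $H(p)+V(x)$ with $H$ even, and the coupling is $g(m(x))$ with $g'>0$;*
2. *the Hamiltonian is $p^2/2$, and the coupling is a convolution.*

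*In these games the stationary equilibrium is unique, and all solutions of (FF) are global, with $u_x$ and $m$ bounded. Yet for a residual set of initial data in the $C^\infty$ topology, $m(t)$ has no limit as $t\to\infty$, even in the weak sense.*

Solutions that depend on one coordinate give counterexamples in every dimension.

**Theorem 3.2 (Convergence in potential games).** *Consider a potential game satisfying (H1). There is $\beta_0>0$, depending only on the game, with the following property. If (H2) holds and $\limsup\beta<\beta_0$, then for every solution of (SFP), the uniform distance from $(Du,m,\mu)(t)$ to the set of triples $(D\bar u,\bar m,\bar m)$ given by stationary equilibria tends to zero.*

**Theorem 3.3 (Convergence in monotone games).** *A monotone game satisfying (H1) has a unique stationary equilibrium. There is $\beta_0>0$, depending only on the game, with the following property. If (H2) holds and $\limsup\beta<\beta_0$, then every solution of (SFP) satisfies, for some $C$,*

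$$[u(t)-\bar u]+\|m(t)-\bar m\|+\|\mu(t)-\bar m\|\le C\exp\Big(-\frac14\int_0^t\beta\Big).$$

*Moreover, $(Du,m,\mu)\to(D\bar u,\bar m,\bar m)$ uniformly and $u/t\to\bar\lambda$.*

Both theorems cover $\beta(t)=1/(1+t)$ with no tuning, and Theorem 3.3 applies to the games of Theorem 3.1. The next result covers the standard couplings $m^a+V(x)$, for all $a>0$ and all $d$.

**Theorem 3.4 (Unbounded local couplings).** *Let $H=|p|^2/2$ and $K=0$, and let $g$ be bounded below and nondecreasing in $m$. For each initial datum there is $\beta_0>0$ such that, if (H2) holds and $\beta\le\beta_0$, then (SFP) has a global solution and the conclusions of Theorem 3.3 hold.*

**Remark 1.** The threshold must depend on the game. Take $d=1$, $H=p^2/2$, $g=cm$ and a constant $\beta>0$. The growth rates $\sigma$ of the mode $e^{ix}$ at the uniform equilibrium solve $(\sigma+\nu)^2(\sigma+\beta)+\beta c=0$. By the Routh–Hurwitz criterion, there is a root with positive real part when $\beta c>2\nu(\nu+\beta)^2$.

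**Remark 2.** If $H=|p|^2/2$ and the game is both monotone and potential, then (FF) has no unstable mode, which helps explain its numerical success.

Indeed, $\mathcal L=-\nu\Delta+D\bar u\cdot D$ is self-adjoint on $L^2(\bar m)$ and positive on functions of mean zero. A mode $e^{\sigma t}(v,\bar m\rho)$ satisfies $(\sigma+\mathcal L)v=F'(\bar m)(\bar m\rho)$ up to a constant, and $(\sigma+\mathcal L)\rho=-\mathcal Lv/\nu$. Eliminate $v$ and pair with $\rho$ in $L^2(\bar m)$:

$$\sigma^2(\mathcal L^{-1}\rho,\rho)+2\sigma(\rho,\rho)+(\mathcal L\rho,\rho)+\nu^{-1}\big(F'(\bar m)(\bar m\rho),\rho\big)=0 .$$

This quadratic has positive coefficients, so $\operatorname{Re}\sigma<0$. Each example in Theorem 3.1 gives up exactly one of the two features: the quadratic Hamiltonian, or the potential structure.

## 4 Smooth Best-Response in Mean Field Games (Slow Dynamics)

**Smooth best response.** For a fixed cost $f(x)$, let $(\lambda[f],U[f],M[f])$ solve

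$$\lambda-\nu\Delta U+H(x,DU)=f,\qquad \nu\Delta M+\operatorname{div}\big(MH_p(x,DU)\big)=0,\tag{1}$$

with $\int U=0$ and $M$ a density. Then $\lambda[f]$ is the optimal average cost and $M[f]$ is the law of an optimal agent. The quantity $\ell[f]=\lambda[f]-\langle f,M[f]\rangle$ is her control cost. Equilibria correspond to fixed points of $M\circ F$. The agents of (SFP) never compute these objects; they appear only in the analysis.

**Update rates.** If $u$ and $m$ adjusted instantly, the belief would follow

$$\mu_t=\beta\,\big(M[F(\mu)]-\mu\big).\tag{SBRD}$$

The *duality gap* $G$ is the excess cost of the average of past responses, measured against the current cost $f=F(\mu)$. Along (SBRD), the envelope theorem gives $G'=-\beta G-\langle f_t,M[f]-\mu\rangle$. In a monotone game this is at most $-\beta G$.

*Sketch of the proof of Theorems 3.2 and 3.3.* In (SFP), the density $m$ lags behind $M[f]$. The lag is controlled by recent values of $\|f_t\|$, which is at most $C\beta\|m-\mu\|$. Strong convexity bounds $\|m-\mu\|^2$ by the gap plus squared lags. For small $\beta$, the errors are therefore absorbed by the term $-\beta G$. The Lyapunov function is built from the gap in monotone games, and from the potential in potential games.

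*Sketch of the proof of Theorem 3.1.* Without viscosity, the linearization of (FF) in the first example is close to a wave equation, which conserves a weighted energy. We choose the weights so that viscosity feeds energy into one mode. The second example is unstable by a Fourier computation. Backward uniqueness then shows that the basin of an unstable equilibrium is meagre.

## 5 More on the Related Works

**Forward-Forward Games.** Gomes and Pimentel (2015) study the regularity of (FF). Gomes, Nurbekyan and Sedjro (2016) obtain their convergence result from entropies of one-dimensional conservation laws. The first example of Theorem 3.1 shows that convergence can be lost once a potential is added.

**Myopic Agents.** In the quasi-stationary model of Mouzouni (2020), agents solve an ergodic control problem at every instant. He proves convergence for quadratic Hamiltonians and monotone couplings when the initial density is close to equilibrium. Our results are global and need no such solver.

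**Fictitious Play.** Convergence of fictitious play with repeated rounds is known for potential MFG (Cardaliaguet and Hadikhanloo, 2017) and for monotone MFG (Hadikhanloo and Silva, 2019; Perrin et al., 2020). The gap identity for (SBRD) goes back to Harris (1998) and Hofbauer and Sandholm (2009), and Perrin et al. use it for MFG.

From Leslie, Perkins and Xu (2020) and Baudin and Laraki (2022) we take the forward update of continuation values alongside beliefs, and the treatment of the slow rate as a perturbation of the gap inequality. In their zero-sum analysis the continuation payoff is the slow variable, whereas here it is the belief. Neither paper considers mean field games.

**Other Convergent Flows.** Monotone and Hessian Riemannian flows compute MFG equilibria (Almulla, Ferreira and Gomes, 2017; Gomes and Yang, 2020; Yan, Yang and Zhang, 2026). In these flows, the density does not follow the Fokker–Planck equation of a population as the iteration proceeds. Cardaliaguet et al. (2013) and Höfer (2026) study the long-time behavior of the forward-backward system, whose agents anticipate the future correctly.

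## 6 Conclusion

Monotonicity does not make the forward-forward system converge. One extra variable, a slowly updated belief, restores global convergence. Three questions remain.

First, we do not determine the global behavior of the unmodified system (FF) for the quadratic Hamiltonian with a monotone potential coupling. Remark 2 only excludes linear instability.

Second, our threshold $\beta_0$ comes from Gaussian bounds, and its true dependence on $\nu$ is unknown.

Third, it would be useful to replace $m$ in the belief update by the observed positions of finitely many agents.

## A Convergence of smooth fictitious play in potential and monotone games

We first establish general estimates, and then treat the two classes of games. Constants $C$ and $c$ are positive and may change from line to line.

### A.1 Linear estimates

We use the following theorem of Aronson (1968). Let $b(t,x)$ be measurable with $|b|\le R$. Over time intervals of length at most one, the fundamental solution of $n_t-\nu\Delta n-\operatorname{div}(nb)=0$ has two-sided Gaussian bounds, with constants depending only on $R,\nu,d$. In particular, on the torus the unit-time kernel lies in $[\theta,1/\theta]$ for some $\theta\in(0,1)$.

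Hence the unit-time propagator contracts mean-zero functions in $L^1$ by the factor $1-\theta$, and it maps $L^1$ to $L^\infty$. Together with the energy inequality, this shows that mean-zero solutions satisfy $\|n(t)\|\le Ce^{-2\gamma(t-s)}\|n(s)\|$ for some $\gamma>0$.

After time reversal, $v_t-\nu\Delta v+b\cdot Dv=0$ is the adjoint of such an equation. Its solutions therefore satisfy the same bound for $[v]$, and their oscillation contracts by $1-\theta$ per unit of time.

Estimates like the following appear in Cardaliaguet et al. (2013). Write $E_T(h)=\int_0^Te^{-\gamma(T-t)}\|h(t)\|^2dt$.

**Lemma A.1.** *Let $|b|\le R$. There is $C=C(R,\nu,d)$ such that for all $T\geq0$:*

1. *if $v_t-\nu\Delta v+b\cdot Dv=h$, then $[v(T)]^2+E_T(Dv)\le C\big(e^{-\gamma T}[v(0)]^2+E_T(h)\big)$;*
2. *if $n_t-\nu\Delta n-\operatorname{div}(nb)=\operatorname{div}h$ and $\int n=0$, then $\|n(T)\|^2\le C\big(e^{-\gamma T}\|n(0)\|^2+E_T(h)\big)$.*

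*Proof.* For part 1, Duhamel's formula and Cauchy–Schwarz give

$$[v(t)]^2\le Ce^{-2\gamma t}[v(0)]^2+C\int_0^te^{-2\gamma(t-s)}\|h(s)\|^2ds .$$

The energy inequality is $\frac d{dt}[v]^2+\nu\|Dv\|^2\le C[v]^2+\|h\|^2$. Multiply it by $e^{-\gamma(T-t)}$, integrate, and insert the previous bound.

For part 2, split $h$ over the intervals $I_j=[T-j-1,T-j]\cap[0,T]$. By the energy inequality, the $j$-th piece generates a mean-zero solution whose squared norm at time $T-j$ is at most $C\int_{I_j}\|h\|^2$. Its norm then decays by the factor $Ce^{-2\gamma j}$. Sum over $j$ with Cauchy–Schwarz. ∎

### A.2 Regularity of solutions

**Lemma A.2.** *Under (H1) and (H2), system (SFP) has a unique global classical solution. There is $R$, depending on the game and the initial data but not on $\beta$, such that for all $t\ge0$,*

$$m,\mu\ge1/R,\qquad \|m\|_{C^{1/2}}+\|\mu\|_{C^{1/2}}+\|Du\|_{C^{1/2}}\le R.\tag{A1}$$

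*For large $t$, (A1) holds with an $R$ that depends only on the game. The same a priori bounds hold for (FF).*

*Proof.* Local existence and uniqueness follow by contraction in the heat-kernel formulation, with $(u,m,\mu)\in C^1\times C^0\times C^0$. The Schauder estimates make the solution classical. It remains to prove the bounds, which come from two observations.

*A bounded cost gives a bounded gradient.* Suppose the right-hand side $f$ of the first equation satisfies $|f|\le k$.

- In case (a), $u$ solves a linear equation with bounded drift $\int_0^1H_p(x,sDu)\,ds$ and source $f-H(x,0)$. Hence $\operatorname{osc}u(t+1)\le(1-\theta)\operatorname{osc}u(t)+C(1+k)$.
- In case (b), $\varphi=e^{-u/2\nu}$ solves $\varphi_t=\nu\Delta\varphi-f\varphi/2\nu$. Comparison with the heat flow shows that, on the time interval $[t+1,t+2]$, $\varphi$ lies within a constant factor of $\int\varphi(t)$.

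In both cases, linear parabolic estimates then bound $Du$ in $C^{1/2}$. For large $t$, the bound depends only on $k$ and the game.

*A bounded drift gives a bounded density.* If $|H_p(x,Du)|\le k$, Aronson's theorem bounds $m$ above and below. Then $m_t-\nu\Delta m$ is the divergence of a bounded field, so $m$ is bounded in $C^{1/2}$. For large $t$, these bounds depend only on $k$ and the game.

The belief $\mu(t)$ is a convex combination of $\mu(t_1)$ and the densities $m(s)$, $t_1\le s\le t$. By (H2), the weight of $\mu(t_1)$ tends to zero. So $\mu$ inherits the bounds on $m$.

In case (a), apply the second observation and then the first. In case (b), $F$ is bounded, so apply them in the other order. ∎

### A.3 Properties of the smooth best response

Let $f$ be Hölder continuous, and run $u_t-\nu\Delta u+H(x,Du)=f$ from smooth data. For $0\le s\le1$, the difference $u(t+s)-u(t)$ solves a homogeneous linear equation with bounded drift, so $[u(t+s)-u(t)]$ decays exponentially. Hence $u-\int u$ converges, in $C^1$ by the bounds above, to a solution $U$ of the first equation in (1).

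The same contraction gives uniqueness of $(\lambda,U)$, and existence and uniqueness of $M$. The proof of Lemma A.2 bounds $|\lambda|$, $|DU|$, $1/M$ and $\|M\|_{C^{1/2}}$ in terms of $\sup|f|$.

Define

$$\Gamma(f,f')=\ell[f]+\langle f',M[f]\rangle-\lambda[f'] .$$

This is the loss incurred by using the response to $f$ when the cost is $f'$.

**Lemma A.3.** *For Hölder functions $f,f'$ bounded by $k$, with constants depending on $k$,*

$$\Gamma(f,f')\ge c\,\|M[f]-M[f']\|^2,\qquad \|DU[f]-DU[f']\|+\|M[f]-M[f']\|\le C\|f-f'\| .$$

*Along a $C^1$ path of such costs, $\frac d{dt}\lambda[f]=\langle f_t,M[f]\rangle$.*

*Proof.* Write $U,M$ and $U',M'$ for the two solutions, and set $b=H_p(x,DU)$ and $b'=H_p(x,DU')$. For every $\psi$ we have $\langle M,-\nu\Delta\psi+b\cdot D\psi\rangle=0$. Integrating the equations of $U$ and $U'$ against $M$ gives

$$\Gamma(f,f')=\big\langle M,\;H(x,DU')-H(x,DU)-b\cdot(DU'-DU)\big\rangle\ge c\|DU-DU'\|^2 .$$

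The difference $M-M'$ is a stationary solution in Lemma A.1(2), with $h=M'(b-b')$. Letting $T\to\infty$ gives $\|M-M'\|\le C\|DU-DU'\|$. This proves the first inequality.

The Lipschitz bound follows from the identity

$$\Gamma(f,f')+\Gamma(f',f)=\langle f'-f,M-M'\rangle.\tag{2}$$

Finally, $\lambda[f']-\lambda[f]-\langle f'-f,M\rangle=-\Gamma(f,f')$. By (2) and the Lipschitz bound, this is $O(\|f-f'\|^2)$. ∎

### A.4 Tracking and the duality gap

Fix a solution of (SFP) satisfying (A1), and put $f=F(\mu)$. Fix also a Hölder function $f_*$, which is $0$ except in Section A.7. From now on, constants depend on the game, $R$ and $f_*$, and not on $\beta$.

Define the averages of exact responses by

$$\tilde\mu_t=\beta\,(M[f]-\tilde\mu),\qquad\tilde\ell'=\beta\,(\ell[f]-\tilde\ell),\qquad(\tilde\mu,\tilde\ell)(0)=(M[f_*],\ell[f_*]).$$

Set

$$\xi=m-\mu,\qquad e=m-M[f],\qquad\eta=\mu-\tilde\mu,\qquad G=\tilde\ell+\langle f,\tilde\mu\rangle-\lambda[f].$$

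Directly from the definitions,

$$\eta_t=\beta(e-\eta),\qquad\tilde\mu-M[f]=-\xi+e-\eta,\qquad\|f_t\|\le C\beta\|\xi\|.\tag{3}$$

We measure the recent motion of the cost by the solution $y$ of

$$y'=-\tfrac\gamma2\,y+\|f_t\|^2,\qquad y(0)=1.$$

**Lemma A.4.** *For all $t$, $\;[u-U[f]]^2+\|e\|^2\le Cy$.*

*Proof.* Fix $T$, and let $(\lambda,U,M)$ solve (1) for the cost $f(T)$. The function $v=u-U-\lambda t$ satisfies the equation of Lemma A.1(1), with a bounded drift and $h=f(t)-f(T)$.

The function $n=m-M$ satisfies the equation of Lemma A.1(2), with $b=H_p(x,Du)$ and $h=M\,(b-H_p(x,DU))$. Here $|h|\le C|Dv|$. Combining the two parts,

$$[v(T)]^2+\|n(T)\|^2\le Ce^{-\gamma T}+C\,E_T\big(f-f(T)\big).$$

We have $\|f(t)-f(T)\|^2\le(T-t)\int_t^T\|f_t(s)\|^2ds$. By Fubini, the last term is at most $C\int_0^Te^{-\gamma(T-s)/2}\|f_t(s)\|^2ds$. The right-hand side is therefore at most $Cy(T)$. ∎

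**Lemma A.5.** *The gap satisfies*

$$G\ge c\,\|\tilde\mu-M[f]\|^2,\qquad G'=-\beta G+\langle f_t,-\xi+e-\eta\rangle .$$

*Consequently, $\|\xi\|^2\le C\big(G+y+\|\eta\|^2\big)$.*

*Proof.* The pair $(\tilde\mu,\tilde\ell)(t)$ is an average of pairs $(M[\hat f],\ell[\hat f])$, where $\hat f$ ranges over $f_*$ and the past costs. So $G(t)$ is the same average of $\Gamma(\hat f,f(t))$. Lemma A.3 and Jensen's inequality give the lower bound.

Since $\ell[f]+\langle f,M[f]\rangle=\lambda[f]$, differentiation gives $G'=-\beta G+\langle f_t,\tilde\mu-M[f]\rangle$. The remaining claims follow from (3) and Lemma A.4. ∎

The next lemma absorbs the errors in both classes of games.

**Lemma A.6.** *For each $C_0$ there are constants $C_1$ and $\beta_0>0$ with the following property. Let $\beta\le\beta_0$, and let $J(t)$ satisfy*

$$J'\le-\beta G+C_0\,\beta\,\|\xi\|\,\big(\|e\|+\|\eta\|\big).$$

*Then, with $W=G+4C_1\|\eta\|^2+y$,*

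$$\big(J+4C_1\|\eta\|^2+y\big)'\le-\tfrac12\beta\,W .$$

*Proof.* By Young's inequality, (3), and Lemmas A.4 and A.5, there is $C_1$ such that

$$\begin{aligned}J'&\le-\tfrac34\beta G+C_1\beta\,(y+\|\eta\|^2),\\ (\|\eta\|^2)'&\le-\beta\|\eta\|^2+C_1\beta y,\\ y'&\le-\tfrac\gamma2y+C_1\beta^2\,(G+y+\|\eta\|^2).\end{aligned}$$

The derivative in the statement is thus at most

$$-\beta\big(\tfrac34-C_1\beta\big)G-C_1\beta\,(3-\beta)\|\eta\|^2-\big(\tfrac\gamma2-C_1\beta-4C_1^2\beta-C_1\beta^2\big)y .$$

For small $\beta_0$, this is at most $-\frac12\beta W$. ∎

In the next two proofs we move the origin of time forward. We may then assume that (A1) holds with an $R$ depending only on the game, and that $\beta\le\beta_0$. This makes $\beta_0$ independent of the initial data.

### A.5 Convergence in potential games

*Proof of Theorem 3.2.* The definitions and (3) give

$$\big(\tilde\ell+\mathcal F(\mu)\big)'=\beta\big(\ell[f]-\tilde\ell+\langle f,m-\mu\rangle\big)=-\beta G+\langle f,\eta_t\rangle .$$

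Hence $J=\tilde\ell+\mathcal F(\mu)-\langle f,\eta\rangle$ satisfies $J'=-\beta G-\langle f_t,\eta\rangle$. It is bounded, so Lemma A.6 yields $\int_0^\infty\beta W<\infty$.

Since $y'\le-\frac\gamma2y+C\beta W$, it follows that $y\to0$.

Next, let $\rho=\|\mu-M[f]\|$. Then $\rho^2\le CW$, and $|\rho(t)-\rho(s)|\le C\int_s^t\beta$ by Lemma A.3. In the time variable $\int_0^t\beta$, which tends to infinity, $\rho$ is Lipschitz and square integrable. Thus $\rho\to0$.

By (A1), any sequence of times tending to infinity has a subsequence along which $(Du,m,\mu)$ converges uniformly. Let $\bar m$ be the limit of $\mu$. It is Hölder continuous, and $\rho\to0$ gives $\bar m=M[F(\bar m)]$. So $\bar m$ defines a stationary equilibrium. By Lemmas A.3 and A.4, the limits of $Du$ and $m$ are $D\bar u$ and $\bar m$. ∎

### A.6 Convergence in monotone games

*Proof of Theorem 3.3.* Monotonicity gives $\langle f_t,\xi\rangle=\beta\langle F'(\mu)\xi,\xi\rangle\ge0$. By Lemma A.5 and (3), Lemma A.6 applies with $J=G$. Therefore

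$$W(t)\le W(0)\exp\Big(-\frac12\int_0^t\beta\Big).$$

It follows that $\|\mu_t\|=\beta\|\xi\|\le C\beta\exp(-\frac14\int_0^t\beta)$. Integrating, $\mu$ converges in $L^2$ at the stated rate to a density $\bar m$, which is Hölder continuous by (A1).

Since $\|\mu-M[f]\|^2\le CW\to0$, we have $\bar m=M[F(\bar m)]$. Lemmas A.3 and A.4 give the rates for $u$ and $m$, and (A1) makes the convergence uniform. Also $\frac d{dt}\int u=\int\big(f-H(x,Du)\big)\to\bar\lambda$, which gives $u/t\to\bar\lambda$.

For two equilibria, the right-hand side of (2) is nonpositive by monotonicity. Lemma A.3 then shows that they coincide. ∎

### A.7 Unbounded local couplings

*Proof of Theorem 3.4.* Adding a constant to $g$, assume $g\ge0$. Let $N>\max(2,\sup\mu_0)$. Replace $g(x,s)$ by $g(x,\theta_N(s))$, where $\theta_N$ is smooth, bounded, nondecreasing, and equal to $s$ for $s\le N$. The truncated game is monotone and satisfies (H1). It suffices to choose $N$, and then $\beta_0$, so that its solution satisfies $\mu\le N$.

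For this Hamiltonian, $\lambda[f]$ is the principal eigenvalue of $-2\nu^2\Delta+f$. If $\varphi$ is the normalized positive eigenfunction, then $M[f]=\varphi^2$ and $\ell[f]=2\nu^2\|D\varphi\|^2\ge0$. In particular, $\lambda[f]\le\int f$.

Take $f_*=2\nu^2\Delta\sqrt{\mu_0}/\sqrt{\mu_0}$. Then $M[f_*]=\mu_0$, so $\eta(0)=0$, and $G(0)$ does not depend on $N$.

Let $C_N$ denote constants that depend on $N$ and the data. If $\beta\le\beta_0$, Lemma A.4 gives $\|e\|\le C_N(e^{-\gamma t/4}+\beta_0)$. Then (3) gives $\|\eta\|\le C_N\beta_0$, and Lemma A.5 gives $G\le G(0)+C_N\beta_0$. Moreover, $\eta$ is bounded in $C^{1/2}$ by $C_N$. By interpolation, for $\beta_0$ small in terms of $N$, we have at all times

$$G\le G(0)+1,\qquad\sup|\eta|\le1,\qquad|\langle f,\eta\rangle|\le1 .$$

Since $G\ge\langle f,\tilde\mu-1\rangle$, we obtain $\langle f,\mu-1\rangle\le G(0)+2$. Let $g_2=\max_xg(x,2)$. Treating the sets $\{\mu\ge2\}$ and $\{\mu<2\}$ separately,

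$$\lambda[f]\le\int f\le\langle f,\mu-1\rangle+2g_2\le\Lambda:=G(0)+2+2g_2 .$$

Because $f\ge0$, we have $\varphi\le e^\Lambda e^{2\nu^2\Delta}\varphi\le C_2e^\Lambda$, where $C_2$ is the maximum of the heat kernel at time $2\nu^2$. Therefore

$$\mu=\tilde\mu+\eta\le\max\big(\sup\mu_0,\;C_2^2e^{2\Lambda}\big)+1 .$$

This bound does not depend on $N$. Choose $N$ above it, and take $\beta_0$ also below the threshold of Theorem 3.3 for the truncated game. The solution and its limit then belong to the original game. Uniqueness of the equilibrium follows from (2) as before. ∎

## B Non-convergence of the forward-forward system

The proof of Theorem 3.1 has two steps. We construct games whose equilibrium is linearly unstable, and we then show that instability excludes convergence for generic data. Throughout, $d=1$ and primes denote derivatives of functions of one variable.

### B.1 A wave that viscosity amplifies

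Let

$$r(s)=\frac{3+8s^2}{9-8s^2},\qquad a(x)=r(\sin x)=\frac{7-4\cos2x}{5+4\cos2x},\qquad c(x)=r(\cos x)=\frac{7+4\cos2x}{5-4\cos2x}.$$

The functions $a$ and $c$ are smooth, even and positive. For pairs $z=(w,n)$ of mean-zero functions, define

$$Bz=\big((cn)',(aw)'\big),\qquad A_\nu z=Bz+\nu z''.$$

**Lemma B.1.** *As $\nu\to0$, the operator $A_\nu$ has an eigenvalue $\sigma_\nu=3i+\frac9{23}\nu+o(\nu)$.*

*Proof.* We work in the invariant subspace where $w$ is odd and $n$ is even, with the product

$$(z_1,z_2)_E=\int\big(a\,w_1\bar w_2+c\,n_1\bar n_2\big).$$

With domain $H^1$, the operator $B$ is skew-adjoint and has compact resolvent. Put

$$w_0=3\sin x+2\sin3x=(5+4\cos2x)\sin x,\qquad n_0=3\cos x-2\cos3x=(5-4\cos2x)\cos x .$$

Then

$$aw_0=9\sin x-2\sin3x,\qquad cn_0=9\cos x+2\cos3x .$$

So $(aw_0)'=3n_0$ and $(cn_0)'=-3w_0$. Hence $z_0=(w_0,-in_0)$ satisfies $Bz_0=3iz_0$. This eigenvalue is simple, because an eigenvector solves a first-order system with $w(0)=0$ and is therefore determined by $n(0)$. The same formulas give

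$$(z_0,z_0)_E=2\cdot\frac{27-4}2=23,\qquad(z_0'',z_0)_E=2\cdot\frac{-27+36}2=9 .$$

Next we show that the resolvents converge in norm. Integration by parts gives, for some $\kappa>0$,

$$\operatorname{Re}(A_\nu z,z)_E\le-\kappa\nu\|z'\|^2+C\nu\|z\|^2 .$$

So $1-A_\nu$ is invertible for small $\nu$. Given $h$, let $z=(1-B)^{-1}h$, which satisfies $\|z\|_{H^1}\le C\|h\|$. The difference $\zeta=(1-A_\nu)^{-1}h-z$ solves $(1-A_\nu)\zeta=\nu z''$ weakly. Pairing with $\zeta$,

$$\|\zeta\|^2+\nu\|\zeta'\|^2\le C\nu\|z'\|\,\|\zeta\|_{H^1},$$

and hence $\|\zeta\|\le C\sqrt\nu\,\|h\|$.

An isolated simple eigenvalue and its eigenprojection are continuous under norm convergence of resolvents (Kato, 1976, Chapter IV). Thus $A_\nu$ has eigenpairs $(\sigma_\nu,z_\nu)$ with $\sigma_\nu\to3i$ and $z_\nu\to z_0$ in $L^2$. Pairing the eigenvalue equation with $z_0$ gives

$$(\sigma_\nu-3i)\,(z_\nu,z_0)_E=\nu\,(z_\nu'',z_0)_E .$$

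Integrating by parts twice shows that $(z_\nu'',z_0)_E\to9$, which proves the lemma. ∎

### B.2 Two unstable games

**A local coupling.** Fix a small $\nu$ with $\operatorname{Re}\sigma_\nu>0$. This loses no generality, since multiplying $\nu,H,V,g$ by a common positive constant only rescales time.

For $\varepsilon>0$, let $Z=\int e^{\varepsilon\cos x}$ and $j(s)=\int_0^s d\tau/r(\tau)$. Define $H'$ and $g'$ on compact intervals by

$$H'\big(\nu\varepsilon\,j(s)\big)=\nu\varepsilon s,\qquad g'\big(e^{\varepsilon s}/Z\big)=r(s),\qquad|s|\le1 .$$

Extend $H'$ to a smooth, odd, bounded function with positive derivative. Extend $g'$ to a smooth positive function. Set

$$\bar m=e^{\varepsilon\cos x}/Z,\qquad\bar u'=\nu\varepsilon\,j(\sin x),\qquad V=g(\bar m)+\nu\bar u''-H(\bar u').$$

The function $\bar u'$ is odd, so it has a periodic primitive. With $b=H'(\bar u')=\nu\varepsilon\sin x$, we have $\nu\bar m'+\bar mb=0$. Thus $(0,\bar u,\bar m)$ is a stationary equilibrium. By construction, $H''(\bar u')=a$ and $g'(\bar m)=c$.

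In the variables $(u_x,m)$, the linearization of (FF) at this equilibrium is

$$(w,n)\mapsto A_\nu(w,n)+\Big(-(bw)',\ \big(bn+(\bar m-1)aw\big)'\Big).$$

The added term has norm $O(\varepsilon)$ as an operator from $H^1$ to $L^2$. So the resolvents converge in norm as $\varepsilon\to0$. For small $\varepsilon$, the linearization has an eigenvalue with positive real part.

**A quadratic Hamiltonian.** Take $H=p^2/2$, $g=0$ and $K(x,y)=2\kappa\sin(x-y)$. The kernel is antisymmetric, so the game is monotone. Its equilibrium is $\bar u=0$, $\bar m=1$. The mode $e^{ix}$ has growth rates given by $(\sigma+\nu)^2=i\kappa$. One of them has positive real part when $\kappa>2\nu^2$.

Both games are monotone and satisfy (H1). By Theorem 3.3, each has a unique equilibrium.

### B.3 From instability to generic non-convergence

*Proof of Theorem 3.1.* In both games, $z=(u_x,m)$ solves

$$z_t=\nu z_{xx}+\big(Q(x,z)\big)_x+Tz,$$

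where $Q$ is smooth and $T$ is a bounded operator on $L^2$ whose values have mean zero. The nonlinearity is smooth from $H^1$ to $L^2$ on the set $\{m>0\}$.

Such an equation generates a local semiflow on $H^1$. The semiflow is $C^1$ in the initial datum, and its derivative solves the linearized equation (Henry, 1981, Chapter 3). Lemma A.2 bounds $z$ uniformly. Linear parabolic estimates then show that solutions from smooth data are global, with precompact orbits in $H^1$.

Let $\Phi$ be the time-one map, $\bar z$ the equilibrium, and $Y$ the space of mean-zero pairs in $H^1$.

*Step 1: if $m(t)$ has a weak limit, then $z(t)\to\bar z$ in $H^1$.* By precompactness, the convergence to the limit $m_\infty$ is uniform. Hence $F(m(t))\to f_\infty:=F(m_\infty)$. Repeating the proof of Lemma A.4 with $f_\infty$ in place of $f(T)$ gives $[u-U[f_\infty]]\to0$ and $m\to M[f_\infty]$. So $m_\infty$ defines an equilibrium, which must be $\bar z$. Precompactness gives convergence in $H^1$.

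*Step 2: orbits that stay near $\bar z$ satisfy a cone condition.* The operator $S=D\Phi(\bar z)$ is compact and has an eigenvalue outside the closed unit disc. Write $Y=Y^+\oplus Y^-$, where $Y^+\ne0$ corresponds to all such eigenvalues.

Choose $1<\kappa_-<\kappa_+$ and an equivalent norm $|\zeta|=\max(|\zeta^+|,|\zeta^-|)$ such that $|S\zeta|\ge\kappa_+|\zeta|$ on $Y^+$ and $|S\zeta|\le\kappa_-|\zeta|$ on $Y^-$. On a small closed ball around $\bar z$, the map $\Phi-S$ has Lipschitz constant $\delta<(\kappa_+-\kappa_-)/2$.

Suppose two points of the ball differ by $\zeta$ with $|\zeta^+|>|\zeta^-|$. Their images satisfy the same inequality, and $|\zeta^+|$ grows by a factor of at least $\kappa_+-\delta>1$. Their orbits therefore cannot both remain in the ball.

Let $\Sigma$ be the closed set of points whose forward orbit under $\Phi$ remains in the ball. We have shown that differences of points of $\Sigma$ lie in the closed cone

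$$\mathcal C=\{\zeta:\ |\zeta^+|\le|\zeta^-|\}\ne Y .$$

*Step 3: for smooth $z_0$ and $k\ge1$, the operator $D\Phi^k(z_0)$ has dense range in $Y$.* We use backward uniqueness (Lions and Malgrange, 1960). It states that if $\psi\in L^2(0,\tau;H^2)\cap H^1(0,\tau;L^2)$ satisfies $\|\psi_t-\nu\psi_{xx}\|\le C\|\psi\|_{H^1}$ almost everywhere and $\psi(\tau)=0$, then $\psi\equiv0$.

Let $P(t,s)$ be the propagator of the equation linearized along the orbit of $z_0$. Suppose a continuous functional $\phi$ on $H^1$ vanishes on $P(k,0)Y$. For $s<k$, the operator $P(k,s)$ maps $L^2$ to $H^1$. So $\psi(s)=P(k,s)^*\phi$ belongs to $L^2$, and it solves the adjoint equation

$$-\psi_s=\nu\psi_{xx}-Q_z^{\top}\psi_x+T^*\psi .$$

Since $\psi(0)$ is orthogonal to $Y$, it is constant. Constants solve the adjoint equation. Backward uniqueness, applied after time reversal to $\psi-\psi(0)$, shows that $\psi(s)$ is constant for all $s<k$. Hence $\phi$ vanishes on $P(k,s)Y$. Letting $s\to k$ shows that $\phi$ vanishes on $Y$.

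*Step 4: conclusion.* By Step 1, every smooth datum for which $m(t)$ has a weak limit lies in one of the sets $\Phi^{-k}(\Sigma)$, $k\ge1$. These sets are closed in the $C^\infty$ topology.

Suppose one of them has an interior point $z_0$. For every smooth $\zeta\in Y$ and all small $h>0$, Step 2 gives $\Phi^k(z_0+h\zeta)-\Phi^k(z_0)\in\mathcal C$. Dividing by $h$ and letting $h\to0$ gives $D\Phi^k(z_0)\zeta\in\mathcal C$. Smooth pairs are dense in $Y$, so Step 3 forces $\mathcal C=Y$, a contradiction.

Each set $\Phi^{-k}(\Sigma)$ is therefore nowhere dense. The smooth initial data form a Baire space, so those for which $m(t)$ has no weak limit form a residual, and hence dense, set. ∎
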